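\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{kkm}{KKM Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbf{E}}

\title{A Short Proof that Approximately Stable Committees Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In committee selection, $n$ voters rank all subsets of a set of weighted candidates, and a subset of weight at most $K$ must be chosen. The choice is \emph{$c$-approximately stable} if no alternative of weight $K'$ is strictly preferred by a $cK'/K$ fraction of the voters. Jiang, Munagala and Wang proved that $c=32$ can be achieved whenever preferences are monotone, and Song and Nguyen lowered the constant to $6.24$. Both proofs combine an equilibrium with dependent rounding to build a lottery over affordable committees.

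We give a one-page proof with $c=5$ that needs no such lottery. It consists of a counting argument with the Knaster--Kuratowski--Mazurkiewicz (KKM) lemma, and an induction on the number of voters that uses only independent coin flips. A variant with $c=10$ dispenses with the KKM lemma as well, and invokes no fixed-point or minimax theorem.
\end{abstract}

\section{Introduction}

A city that funds public projects from a common budget would like to leave no group of residents with a justified complaint. A group has such a complaint if its share of the budget could buy something that all its members prefer to the city's choice. Complaints of this kind cannot always be avoided. Jiang, Munagala and Wang~\cite{JMW} showed that they can be avoided once the shares are scaled down by a constant, assuming only that additional projects never hurt. This paper gives a simpler proof of their theorem.

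\subsection{Committee Selection and Fairness Model}

We work in the model of~\cite{JMW}. There is a set $\N$ of $n\ge 1$ voters, a finite set $\C$ of candidates with weights $s_i\ge 0$, and a budget $K>0$. A \emph{committee} is a set $S\subseteq\C$, and its weight is $w(S)=\sum_{i\in S}s_i$. Voter $v$ has a complete and transitive preference $\succeq_v$ over committees, with strict part $\succ_v$. Ties are allowed. Preferences are \emph{monotone}, meaning that $S\subseteq T$ implies $T\succeq_v S$.

For a group of voters $G\subseteq\N$ and committees $S$ and $A$, write
\[
V_G(S,A)=\bigl|\{v\in G : A\succ_v S\}\bigr|.
\]

\begin{define}[Approximate Stability]
A committee $S$ with $w(S)\le K$ is \emph{$c$-approximately stable} if every committee $A$ that some voter strictly prefers to $S$ satisfies\footnote{The requirement that the deviating coalition be nonempty is implicit in~\cite{JMW}, since otherwise $A=\varnothing$ would block every committee. It matters only when $w(A)=0$.}
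\[
V_\N(S,A)<c\cdot\frac{w(A)}{K}\cdot n .
\]
\end{define}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Every instance with monotone preferences has a $5$-approximately stable committee, whatever the weights and the budget.
\end{theorem}

The condition weakens as $c$ grows, so this contains the main theorem of~\cite{JMW}, which is the same statement with $32$ in place of $5$. The best constant previously known to us in this generality is $6.24$~\cite{SN}. No constant below $2$ is possible~\cite{JMW}.

\subsection{Techniques and Other Results}

We keep the outline introduced in~\cite{JMW}: find a fractional solution, round it so that most voters are served, and recurse on the others. Two observations remove most of the work.

\paragraph{Counting in Place of an Equilibrium.}
Put nonnegative masses on the committees, and say that a voter \emph{covets} a committee if it falls within her top unit of mass. We need masses under which no committee is coveted by too many voters. Each voter covets less than one unit in total, so for \emph{any} masses of the right cost, \emph{some} committee in the support is coveted by few voters. This is exactly the hypothesis of the KKM lemma, and its conclusion is the statement we need (Section~\ref{sec:frac}). There is no game, market or best-response correspondence to set up.

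\paragraph{One Expectation in Place of Dependent Rounding.}
The proofs in~\cite{JMW,SN} make every outcome of the rounding respect a budget, which calls for dependent rounding when weights are unequal. We impose no budget on the rounding. Our induction hypothesis instead quotes a price per voter. The total cost of an outcome is then its weight plus the price of the voters it leaves unserved, and only this one number has to be small. Independent coin flips and linearity of expectation suffice (Section~\ref{sec:det}). This is also where the constant improves.

\medskip
Sections~\ref{sec:frac} and~\ref{sec:det} contain the entire proof. Section~\ref{sec:ext} treats subadditive weights, tunes the constant to $4.911$, and shows how to avoid the KKM lemma at the cost of a factor of $2$.

\subsection{Related Work}

\paragraph{Stable Lotteries.}
The original proof~\cite{JMW} uses the minimax theorem and dependent rounding to obtain an approximate version of the stable lotteries of Cheng et al.~\cite{CJMW}. It then passes to quantiles of the lottery and iterates with geometrically decreasing budgets. Treating whole committees as the objects to be sampled, and recursing on unserved voters, are both ideas from~\cite{JMW}.

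\paragraph{The Ordinal Lindahl Equilibrium.}
Song and Nguyen~\cite{SN} obtain $6.24$ from a market with random incomes and personalized prices. Its equilibrium exists by Kakutani's theorem, and they apply dependent rounding to it. Our fractional allocations live in the same space as theirs. Their rounding serves a voter with probability $1-e^{-\alpha}$ and loses a factor of $\alpha+1$. Ours loses a factor of $\alpha$, but only in expectation.

\paragraph{Rankings with Unit Weights.}
The closest arguments concern the special case in which candidates have unit weight and a voter judges a committee by her favorite member. Charikar et al.~\cite{Six} proved $c\le 9.8217$ there. The method of Song, Nguyen and Lin~\cite{SNL} gives $c\le 4.9108$, and Charikar, Ramakrishnan and Wang~\cite{CRW} give a streamlined exposition of it. They apply Kakutani's theorem to a correspondence built from two semicontinuous functions, draw a fixed number of independent samples, and arrive at a recurrence in the committee size, whose analysis they omit. Our Lemma~\ref{lem:frac} is the weighted form of their key lemma, so what we contribute there is the short proof. Our induction replaces their recurrence and covers arbitrary weights and monotone preferences. The note~\cite{CRW} also announces related work by Nguyen, which we have not seen.

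\paragraph{Exact Cores.}
Proving that a core is nonempty by combinatorial topology goes back to Scarf~\cite{Scarf} and to Shapley~\cite{Shapley}, who used a generalization of the KKM lemma. For approval preferences with unit weights, Becker, Greger and Peters~\cite{BGP} recently showed that an exactly stable committee exists.

\section{Existence of Stable Fractional Allocations}\label{sec:frac}

Let $\A$ be the set of committees of positive weight. We assume $\A\neq\varnothing$, since otherwise the committee $\C$ proves Theorem~\ref{thm:main}.

\begin{define}
An \emph{allocation} is a vector $x\in\mathbb{R}_{\ge0}^{\A}$, and its \emph{cost} is $\sum_{A\in\A}w(A)\,x_A$. The \emph{depth} of $A\in\A$ for voter $v$ is
\[
d_v(A,x)=\sum_{B\in\A:\;B\succeq_v A}x_B .
\]
Voter $v$ \emph{covets} $A$ under $x$ if $d_v(A,x)<1$.
\end{define}

The only outside result we use is the following classical lemma~\cite{KKM}.

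\begin{kkm}
Let $X$ be a simplex whose vertices are indexed by a finite set $I$, and let $F_i\subseteq X$ be closed for each $i\in I$. Suppose that every $x\in X$ lies in $F_i$ for some $i$ such that the $i$-th barycentric coordinate of $x$ is positive. Then $\bigcap_{i\in I}F_i\ne\varnothing$.
\end{kkm}

Below, $t$ plays the role of one voter's endowment, so it takes $w(A)/t$ voters to afford $A$.

\begin{lemma}\label{lem:frac}
For every nonempty $G\subseteq\N$ and every $t>0$, there is an allocation of cost $t|G|$ under which each $A\in\A$ is coveted by fewer than $w(A)/t$ voters of $G$.
\end{lemma}

\begin{proof}
The allocations of cost $t|G|$ form a simplex $X$, with barycentric coordinates $w(A)x_A/(t|G|)$. Let $n_A(x)$ count the voters of $G$ who covet $A$ under $x$, and let $F_A=\{x\in X: n_A(x)<w(A)/t\}$. This set is closed, because a voter who covets $A$ under $x$ also covets it near $x$.

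The committees that a voter covets have total mass less than $1$: if there are any, their mass is at most the depth of the one she likes least. Hence every $x\in X$ satisfies
\[
\sum_{A\in\A}x_A\,n_A(x)\;<\;|G|\;=\;\sum_{A\in\A}x_A\,\frac{w(A)}{t},
\]
so $x\in F_A$ for some $A$ with $x_A>0$. By the KKM lemma, some $x$ lies in every $F_A$.
\end{proof}

\section{Existence of Approximately Stable Committees}\label{sec:det}

We now show that an actual committee gives a similar guarantee at five times the cost.

\begin{lemma}\label{lem:int}
For every $G\subseteq\N$ and every $t>0$, there is a committee $T$ with $w(T)\le 5t|G|$ such that $V_G(T,A)<w(A)/t$ for all $A\in\A$.
\end{lemma}

\begin{proof}
We use induction on $|G|$, for all $t$ at once. If $G=\varnothing$, take $T=\varnothing$. Otherwise, let $x$ be the allocation given by Lemma~\ref{lem:frac} for $G$ and the endowment $\frac32t$.

\medskip\noindent\emph{Rounding.}
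Draw each $B\in\A$ independently with probability $1-9^{-x_B}$, and let $S$ be the union of the drawn committees. Since $1-9^{-x_B}\le x_B\ln 9$ and $\ln 9<\frac{20}{9}$,
\[
\E[w(S)]\le \tfrac32\,t|G|\ln 9<\tfrac{10}{3}\,t|G| .
\]
Let $U$ be the set of voters in $G$ who strictly prefer to $S$ some $A\in\A$ that they do not covet. A voter $v\in G$ who covets all of $\A$ is never in $U$. For any other $v\in G$, let $A_v\in\A$ be a best committee that she does not covet. If some $B\succeq_v A_v$ is drawn, then $S\succeq_v B\succeq_v A_v$ by monotonicity, so $v\notin U$. Therefore
\[
\Pr[v\in U]\le\prod_{B\in\A:\;B\succeq_v A_v}9^{-x_B}=9^{-d_v(A_v,x)}\le\tfrac19 .
\]
Thus $\E\bigl[w(S)+15t|U|\bigr]<\bigl(\frac{10}{3}+\frac{15}{9}\bigr)t|G|=5t|G|$, and we can fix an outcome with
\begin{equation}\label{eq:cost}
w(S)+15t|U|\le 5t|G| .
\end{equation}

\noindent\emph{Recursion.}
By~\eqref{eq:cost}, $|U|\le|G|/3<|G|$. The induction hypothesis for $U$ and the endowment $3t$ gives a committee $T'$ with $w(T')\le 15t|U|$ and $V_U(T',A)<w(A)/(3t)$ for all $A\in\A$. Let $T=S\cup T'$. Then $w(T)\le5t|G|$ by~\eqref{eq:cost}.

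Suppose that $v\in G$ strictly prefers $A\in\A$ to $T$. By monotonicity, she strictly prefers $A$ to both $S$ and $T'$. If $v\notin U$, she therefore covets $A$. If $v\in U$, she is counted by $V_U(T',A)$. Hence
\[
V_G(T,A)<\frac{2w(A)}{3t}+\frac{w(A)}{3t}=\frac{w(A)}{t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:int} with $G=\N$ and $t=K/(5n)$, and enlarge $T$ by the union of all committees of weight zero. The weight remains at most $K$. By monotonicity, no voter strictly prefers a committee of weight zero to $T$, and every other committee $A$ still satisfies $V_\N(T,A)<5\cdot\frac{w(A)}{K}\cdot n$.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{General Weight Functions}

The proof needs only that $w\ge0$, $w(\varnothing)=0$ and $w(S\cup S')\le w(S)+w(S')$. Theorem~\ref{thm:main} therefore holds for subadditive weights. As observed in~\cite{JMW}, this also covers several constraints $w_j(S)\le K_j$, by taking $w(S)=\max_j w_j(S)/K_j$ and $K=1$.

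\subsection{Tuning the Constant}

\begin{corollary}
Theorem~\ref{thm:main} holds with $4.911$ in place of $5$.
\end{corollary}

\begin{proof}
Fix $r>1$ and let $c=2r^2\ln r/(r-1)^2$. Repeat the proof of Lemma~\ref{lem:int} with $c$ in place of $5$. Use the endowment $\frac{r}{r-1}t$ for $x$, the probabilities $1-r^{-2x_B}$, and the endowment $rt$ for $U$. Then
\[
\E\bigl[w(S)+crt|U|\bigr]\le\Bigl(\frac{2r\ln r}{r-1}+\frac cr\Bigr)t|G|=ct|G| .
\]
An outcome that meets this bound has $|U|\le|G|/r<|G|$. The last step goes through because $\frac{r-1}{r}+\frac1r=1$. Taking $r=3.5$ gives $c=3.92\ln 3.5<4.911$.
\end{proof}

\subsection{A Proof without Topology}

The following substitute for Lemma~\ref{lem:frac} relies only on the fact that a continuous function on a compact set attains its minimum. Replacing a threshold by a convex function follows Charikar et al.~\cite{Six}. The sum of squared excesses is the potential that Brown and von Neumann~\cite{BvN} used for symmetric games.

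\begin{lemma}\label{lem:elem}
For every nonempty $G\subseteq\N$ and every $t>0$, there is an allocation of cost $2t|G|$ under which each $A\in\A$ is coveted by fewer than $w(A)/t$ voters of $G$.
\end{lemma}

\begin{proof}
Let $X$ be the set of allocations of cost $2t|G|$. Write $a_+=\max(a,0)$, coordinatewise for vectors, and define $g:X\to\mathbb{R}^{\A}$ by
\[
g_A(x)=\sum_{v\in G}\bigl(2-d_v(A,x)\bigr)_+-\frac{w(A)}{t}.
\]
Each $g_A$ is continuous and convex. A voter who covets $A$ contributes more than $1$ to the sum, so it is enough to find $x\in X$ with $g(x)\le0$.

We first show that $\langle y,g(y)\rangle\le0$ for all $y\in X$. Fix $v\in G$. Starting at $0$, lay intervals of lengths $y_A$ end to end, from her best committee to her worst, breaking ties arbitrarily. Every point in the interval of $A$ is at most $d_v(A,y)$, so
\[
\sum_{A\in\A} y_A\bigl(2-d_v(A,y)\bigr)_+\le\int_0^2(2-s)\,ds=2 .
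\]
Summing over $v$ gives $\langle y,g(y)\rangle\le 2|G|-2|G|=0$.

Now let $x$ minimize $\|g(x)_+\|^2$ over $X$, and suppose that $p=g(x)_+$ is nonzero. Some positive multiple $y$ of $p$ lies in $X$, so $\langle p,g(y)\rangle\le0$. For $0<\varepsilon<1$, convexity shows that $x'=(1-\varepsilon)x+\varepsilon y$ satisfies $g(x')\le(1-\varepsilon)p+\varepsilon g(y)$. Hence
\[
\|g(x')_+\|^2\le\|(1-\varepsilon)p+\varepsilon g(y)\|^2\le(1-\varepsilon)^2\|p\|^2+\varepsilon^2\|g(y)\|^2 .
\]
For small $\varepsilon$ this is less than $\|p\|^2$, a contradiction. Thus $g(x)\le0$.
\end{proof}

Using Lemma~\ref{lem:elem} in Section~\ref{sec:det} doubles the bound on $\E[w(S)]$. The argument is otherwise unchanged once $5$ and $15$ are replaced by $10$ and $30$. This produces a $10$-approximately stable committee, and so proves the theorem of~\cite{JMW} from first principles.

\section{Open Questions}

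\begin{itemize}
\item The optimal constant for monotone preferences lies between $2$ and $4.911$. Is it $2$, as conjectured in~\cite{JMW}?
\item Our proof concerns existence only, and it uses one variable per committee. For which succinctly described preferences can an allocation as in Lemma~\ref{lem:elem} be found in polynomial time?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BGP}
P.~Becker, M.~Greger, and D.~Peters.
Existence of the core in approval-based committee elections.
arXiv:2609.11912, 2026.

\bibitem{BvN}
G.~W. Brown and J.~von Neumann.
Solutions of games by differential equations.
In \emph{Contributions to the Theory of Games I}, pages 73--79. Princeton University Press, 1950.

\bibitem{Six}
M.~Charikar, A.~Lassota, P.~Ramakrishnan, A.~Vetta, and K.~Wang.
Six candidates suffice to win a voter majority.
In \emph{STOC}, 2025. arXiv:2411.03390.

\bibitem{CRW}
M.~Charikar, P.~Ramakrishnan, and K.~Wang.
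An exposition of five candidates suffice for a majority.
arXiv:2606.14666, 2026.

\bibitem{CJMW}
Y.~Cheng, Z.~Jiang, K.~Munagala, and K.~Wang.
Group fairness in committee selection.
In \emph{EC}, 2019. arXiv:1905.04438.

\bibitem{JMW}
Z.~Jiang, K.~Munagala, and K.~Wang.
Approximately stable committee selection.
In \emph{STOC}, 2020.

\bibitem{KKM}
B.~Knaster, C.~Kuratowski, and S.~Mazurkiewicz.
Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe.
\emph{Fundamenta Mathematicae}, 14:132--137, 1929.

\bibitem{Scarf}
H.~E. Scarf.
The core of an $N$ person game.
\emph{Econometrica}, 35(1):50--69, 1967.

\bibitem{Shapley}
L.~S. Shapley.
On balanced games without side payments.
In \emph{Mathematical Programming}, pages 261--290. Academic Press, 1973.

\bibitem{SN}
H.~Song and T.~Nguyen.
Ordinal Lindahl equilibrium for voting.
arXiv:2603.04312, 2026.

\bibitem{SNL}
H.~Song, T.~Nguyen, and Y.-S. Lin.
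A few good choices.
In \emph{SODA}, 2026. arXiv:2506.22133.

\end{thebibliography}

\end{document}
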